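\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sph}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dd}{\,d}

\title[Sharp volume gap under Ricci pinching]{Sharp volume gap and volume quantization for Ricci-pinched minimal submanifolds in spheres}
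\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C42, 53C24, 58J50}
\keywords{Minimal submanifold, higher codimension, volume gap, Solomon--Yau conjecture, Chern conjecture, Ricci curvature, minimal cone}

\begin{document}

\begin{abstract}
Let $f:M^n\looparrowright\Sph^{n+q}(1)$ be a closed connected minimal immersion which is not totally geodesic, and put $\Theta=\Vol(M)/\Vol(\Sph^n)$. If $\Ric\ge\frac9{10}(n-1)$, then in every codimension
\[
 \Vol(M)\ge\min_{1\le k\le n-1}\Vol\Bigl(\Sph^k\bigl(\sqrt{k/n}\bigr)\times\Sph^{n-k}\bigl(\sqrt{(n-k)/n}\bigr)\Bigr).
\]
This is sharp, and it extends the Solomon--Yau theorem for hypersurfaces to arbitrary codimension under a pinching constant independent of $n$ and $q$. If $f$ is linearly full and $\Ric\ge\kappa n$ with $\kappa>\frac12$, then $\Theta$ grows exponentially in $q$. If moreover $\Theta$ is bounded and $\Ric/(n-1)$ is close to $1$, then there are integers $m\ge1$ and $d_1,\dots,d_q\ge2$ such that $\Theta$ is close to $m\sqrt{d_1\cdots d_q}$ and $|h|^2/n$ is close in $L^2$ to $\sum_\alpha(d_\alpha-1)$.
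\end{abstract}

\maketitle

\section{Introduction}

Let $f:M^n\looparrowright\Sph^{n+q}(1)$, $n\ge2$, be a minimal immersion of a closed connected manifold. We write $h$ for its second fundamental form and set
\[
 S=|h|^2,\qquad \Theta=\frac{\Vol(M)}{\Vol(\Sph^n)},\qquad d\mu=\frac{dV}{\Vol(M)}.
\]
We call $f$ \emph{linearly full} when $f(M)$ spans $\R^{n+q+1}$. Cheng, Li, and Yau \cite{CLY} showed that $\Theta$ stays a definite distance above $1$ unless $f$ is totally geodesic, and that this distance increases with the codimension. Their constants were recently replaced by polynomial ones.

\begin{theorem}[Ge--Li \cite{GL}]\label{thm:GL}
If $f$ is linearly full and $q\ge1$, then
\[
 \Theta\ge\max\Bigl\{1+\frac1{110n(n+2)^2},\ \frac{4(n+1)^n}{(n+3)^{n+2}}(n+q+1)\Bigr\}.
\]
\end{theorem}

The sharp gap is known for hypersurfaces. Let $\mathcal C_{k,n-k}=\Sph^k(\sqrt{k/n})\times\Sph^{n-k}(\sqrt{(n-k)/n})$. The following statement was conjectured by Solomon and Yau \cite{Yau}. The case $n=2$ rests on the work of Marques--Neves \cite{MN}, and Ilmanen--White \cite{IW} obtained an asymptotic version for topologically nontrivial minimizing cones.

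\begin{theorem}[OpenAI \cite{OAI}]\label{thm:SY}
If $q=1$ and $f$ is not totally geodesic, then
\begin{equation}\label{eq:SY}
 \Vol(M)\ge\min_{1\le k\le n-1}\Vol(\mathcal C_{k,n-k}).
\end{equation}
\end{theorem}

For $n=2$ the restriction on $q$ cannot be dropped, because the Veronese surface has area $6\pi<2\pi^2$. This leaves the following question.

\begin{problem}\label{prob}
Let $n\ge3$. Does \eqref{eq:SY} hold in every codimension?
\end{problem}

Wang and Xie \cite{WX} answered it for linearly full immersions with $q\ge2n-1$ when $n\ge4$, and with $q\ge6$ when $n=3$. We answer it for all $q$ under a lower bound on the Ricci curvature. By the Gauss equation one always has $\Ric\le n-1$. The classical rigidity theorem of Ejiri \cite{Ejiri} concerns the range $\Ric\ge n-2$, whereas we allow a deficit proportional to $n$.

\begin{theorem}\label{thm:main}
Suppose that $f$ is not totally geodesic and that $\Ric\ge\frac9{10}(n-1)$. Then \eqref{eq:SY} holds for every $q\ge1$. The inequality is strict unless $f(M)$ lies in a great $\Sph^{n+1}$.
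\end{theorem}

\begin{remark}
The hypersurface $\mathcal C_{\lfloor n/2\rfloor,\lceil n/2\rceil}$ satisfies the hypothesis for every $n\ge12$, so the bound is sharp. What we prove is the strict inequality for linearly full immersions with $q\ge2$; the case $q=1$ is Theorem~\ref{thm:SY}. We do not solve Problem~\ref{prob} without a curvature assumption, and we do not expect $\frac9{10}$ to be optimal.
\end{remark}

The bounds of \cite{CLY,GL,WX} are linear in $q$. Under a much weaker pinching than that of Theorem~\ref{thm:main}, the growth is exponential.

\begin{theorem}\label{thm:exp}
If $f$ is linearly full and $\Ric\ge R>n/2$, then
\[
 \log\Theta\ge\Bigl(\log2-\frac12\Bigr)\frac{2R-n+3}{n+1}\,q.
\]
\end{theorem}

One may also ask which values of $\Theta$ occur above the gap. The corresponding question for constant $S$ is Chern's discreteness problem \cite{CDK,PT}. When the pinching is strong, both quantities turn out to be governed by the same list of integers.

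\begin{theorem}\label{thm:quant}
For every $\Lambda\ge1$ and $\delta>0$ there is $\varepsilon=\varepsilon(\Lambda,\delta)>0$ with the following property. Let $f$ be linearly full, with $q\ge1$ and $\Ric\ge(1-\varepsilon)(n-1)$. Suppose that $\Theta\le\Lambda$ or that $\int_MS\dd\mu\le\Lambda n$. Then there are integers $d_1,\dots,d_q\ge2$ such that
\begin{equation}\label{eq:quantS}
 \int_M\Bigl(\frac Sn-\sum_{\alpha=1}^q(d_\alpha-1)\Bigr)^2d\mu<\delta^2.
\end{equation}
If $\Theta\le\Lambda$, there is in addition an integer $m\ge1$ such that
\begin{equation}\label{eq:quantV}
 \bigl|\Theta-m\sqrt{d_1\cdots d_q}\bigr|<\delta.
\end{equation}
\end{theorem}

Thus the bounded volume ratios in this class cluster at square roots of integers, and $\Theta>2^{q/2}-\delta$. For constant $S$ we obtain an asymptotic form of the expected second gap $2n$, in any codimension.

\begin{corollary}\label{cor:chern}
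For every $\delta>0$ there is $\varepsilon>0$ such that, if $S$ is constant, $0<S\le(2-\delta)n$, and $\Ric\ge(1-\varepsilon)(n-1)$, then $f(M)$ is a Clifford hypersurface in a great $\Sph^{n+1}$.
\end{corollary}

\begin{remark}
The minimal product of $q+1$ copies of $\Sph^k$ has codimension $q$, $\Ric=(1-1/k)n$, and $S=qn$. Its volume ratio tends to $2^{q/2}$ as $k\to\infty$. Hence the exponential order in Theorem~\ref{thm:exp} and the bound $2^{q/2}-\delta$ cannot be improved. Some pinching is needed in Theorem~\ref{thm:quant}, since $\Theta^2\to2\pi/e$ for $\mathcal C_{1,n-1}$. Formula \eqref{eq:quantV} recalls the Kostlan--Shub--Smale formula for the mean volume of a random real complete intersection of degrees $d_1,\dots,d_q$; see \cite{EK}. We do not claim that $M$ is algebraic.
\end{remark}

There are three steps in the argument. The first needs no curvature assumption. The error term in the heat-kernel comparison of \cite{CLY}, or equivalently in Huisken's monotonicity formula \cite{Huisken}, is the squared normal component of a fixed vector. Ge and Li estimate a defect of this kind near one point by a Taylor expansion. We average it along the Ornstein--Uhlenbeck diffusion of the minimal cone, and so bound $\log\Theta$ from below by the spectral decomposition of the normal projection. In the second step, the Ricci bound locates this spectral decomposition. In the third, we show that the low spectrum of the normal bundle is nearly integral, and we recover $\Theta$ from the volume of a tube.

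Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:spectral} contains the spectral inequality. Theorems~\ref{thm:main} and~\ref{thm:exp} are proved in Section~\ref{sec:full}. Theorem~\ref{thm:quant} and its corollary are proved in Section~\ref{sec:quant}. The numerical comparisons are in Appendix~\ref{sec:constants}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and basic identities}
Put $N=n+q+1$ and $\omega_k=\Vol(\Sph^k)$. The Euclidean derivative is denoted by $D$, and tensor norms are Hilbert--Schmidt norms. On $M$, all $L^p$ norms are taken with respect to $\mu$. Let $A_\alpha$ be the shape operators of an orthonormal normal frame. The Gauss equation reads
\begin{equation}\label{eq:gauss}
 \Ric=(n-1)g-\cA,\qquad \cA=\sum_\alpha A_\alpha^2,\qquad \tr\cA=S.
\end{equation}
A vector $a\in\R^N$ splits along $M$ as $a=\varphi_af+a^T+\xi_a$, with $a^T$ tangent and $\xi_a$ normal to $M$ in the sphere. Differentiating this splitting gives
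\begin{equation}\label{eq:height}
 \nabla\varphi_a=a^T,\quad \nabla^2\varphi_a=A_{\xi_a}-\varphi_ag,\quad \Delta\varphi_a=-n\varphi_a,\quad \nabla^\perp_X\xi_a=-h(X,a^T).
\end{equation}

\begin{lemma}[Simons \cite{Simons}, Li--Li \cite{LiLi}]\label{lem:first}
If $f$ is not totally geodesic, then $\max_MS\ge2n/3$. In particular, $\cA\le bg$ implies $b\ge2/3$.
\end{lemma}

\subsection{The normal projection}
Let $Q(x)$ be the orthogonal projection of $\R^N$ onto the normal space $N_xM$, so that $Qa=\xi_a$. As in \cite[Section~5]{GL}, we consider its mean $C=\int_MQ\dd\mu$. Choose an orthonormal basis $a_1,\dots,a_N$ with $Ca_i=c_ia_i$, and abbreviate $\varphi_i=\varphi_{a_i}$, $\xi_i=\xi_{a_i}$. Integration by parts gives $\int\langle a_i^T,a_j^T\rangle\dd\mu=n\int\varphi_i\varphi_j\dd\mu$. Therefore
\begin{equation}\label{eq:moments}
 \int_M\langle\xi_i,\xi_j\rangle\dd\mu=c_i\delta_{ij},\qquad
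 \int_M\varphi_i\varphi_j\dd\mu=\frac{1-c_i}{n+1}\delta_{ij},\qquad
 \int_M|a_i^T|^2d\mu=\frac{n(1-c_i)}{n+1}.
\end{equation}
We have $\sum_ic_i=q$, and all $c_i<1$ if $f$ is linearly full.

Expand the matrix-valued function $Q$ in eigenfunctions of the Laplacian:
\[
 Q=\sum_\lambda Q_\lambda,\qquad \Delta Q_\lambda=-\lambda Q_\lambda,\qquad w_\lambda=\|Q_\lambda\|_2^2.
\]
Since $|Q|^2=q$ and $Q_0=C$,
\begin{equation}\label{eq:V}
 V:=\sum_{\lambda>0}w_\lambda=q-\sum_ic_i^2\ge q\bigl(1-\max_ic_i\bigr).
\end{equation}

\section{A spectral volume inequality}\label{sec:spectral}

For $\lambda\ge0$ let $\alpha_\lambda\ge0$ solve $\alpha(\alpha+n-1)=\lambda$, so that $\alpha_n=1$. Define
\[
 \Phi(\alpha)=\sum_{j=1}^\infty\frac{\alpha}{(2j+2)(2j+\alpha)}.
\]
This function is increasing and concave, with $\Phi(1)=\log2-\frac12$ and $\Phi(2)=\frac{\pi^2}{12}-\frac12$.

\begin{theorem}\label{thm:spectral}
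Every closed connected minimal immersion satisfies
\[
 \log\Theta\ge\sum_{\lambda>0}\Phi(\alpha_\lambda)\,w_\lambda.
\]
\end{theorem}

For $\mathcal C_{k,k}$ with $k\to\infty$, the two sides tend to $0.346\ldots$ and $0.322\ldots$, so little is lost.

\subsection{The diffusion on the minimal cone}
Let $\widehat M=(0,\infty)\times M$ carry the metric induced by $F(\rho,x)=\rho f(x)$, and put $d=n+1$. Extend $Q$ to be independent of $\rho$; it is then the normal projection of the cone. Set
\[
 L=\Delta_{\widehat M}-\rho\,\partial_\rho,\qquad
 d\widehat\mu=\Theta^{-1}(2\pi)^{-d/2}e^{-\rho^2/2}\dd V_{\widehat M}.
\]
Then $\widehat\mu$ is a probability measure whose marginal on $M$ is $\mu$. Minimality gives
\begin{equation}\label{eq:LF}
 LF=-F,\qquad L(F\otimes F)=2(I-Q)-2F\otimes F.
\end{equation}
Let $Y_t$ be the diffusion generated by $L$, and $P_t$ its semigroup. The radial part of $Y_t$ is a radial Ornstein--Uhlenbeck process of dimension $d\ge3$. Hence $Y_t$ reaches neither the vertex nor infinity. It is reversible with respect to $\widehat\mu$.

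\begin{lemma}\label{lem:FK}
For every $y_0\in\widehat M$ and $v=F(y_0)$,
\[
 \log\Theta\ge\int_0^\infty\frac{e^{-2t}}{(1-e^{-2t})^2}\,\E_{y_0}|Q(Y_t)v|^2\dd t.
\]
\end{lemma}

\begin{proof}
Put $r=e^{-t}$ and restrict the Mehler kernel to the cone:
\[
 k(t,\cdot)=(1-r^2)^{-d/2}\exp\Bigl(-\frac{r^2|v|^2-2r\langle v,F\rangle+r^2|F|^2}{2(1-r^2)}\Bigr).
\]
Direct differentiation, using \eqref{eq:LF}, gives
\[
 \partial_t\log k-L\log k=\frac{|rv-r^2F|^2}{(1-r^2)^2},\qquad
 |\nabla\log k|^2=\frac{|rv-r^2F|^2-r^2|Qv|^2}{(1-r^2)^2}.
\]
Thus $\partial_tk=Lk+Zk$, where $Z=r^2(1-r^2)^{-2}|Qv|^2\ge0$.

Fix $0<s<T$, and let $Y_0$ have law $\widehat\mu$. By It\^o's formula,
\[
 k(T-\tau,Y_\tau)\exp\int_0^\tau Z(T-\sigma,Y_\sigma)\dd\sigma,\qquad 0\le\tau\le T-s,
\]
is a positive local martingale, hence a supermartingale. Compare its expectations at the two endpoints and reverse time. This yields
\[
 \E\Bigl[k(s,Y_0)\exp\int_0^{T-s}Z(s+\sigma,Y_\sigma)\dd\sigma\Bigr]\le\int k(T,\cdot)\dd\widehat\mu.
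\]
The right side tends to $1$ as $T\to\infty$, because $k\le(1-r^2)^{-d/2}e^{|v|^2/2}$.

Let $U$ be a compact neighborhood of $y_0$ on which $F$ is an embedding. Put $z_s=\int_Uk(s,\cdot)\dd\widehat\mu$ and $\nu_s=z_s^{-1}\mathbf 1_Uk(s,\cdot)\widehat\mu$. Discarding the event $Y_0\notin U$ and applying Jensen's inequality, we get
\[
 \log z_s+\int_s^\infty\E_{\nu_s}Z(t,Y_{t-s})\dd t\le0.
\]
With $r=e^{-s}$ we have
\[
 k(s,\cdot)\dd\widehat\mu=\Theta^{-1}\bigl(2\pi(1-r^2)\bigr)^{-d/2}\exp\Bigl(-\frac{|F-rv|^2}{2(1-r^2)}\Bigr)dV_{\widehat M}.
\]
So $z_s\to\Theta^{-1}$ and $\nu_s\to\delta_{y_0}$ as $s\downarrow0$. Each $Z(t,\cdot)$ is bounded and continuous, whence $\E_{\nu_s}Z(t,Y_{t-s})\to\E_{y_0}Z(t,Y_t)$. Fatou's lemma completes the proof.
\end{proof}

\subsection{Averaging the defect}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:spectral}}]
Integrate Lemma~\ref{lem:FK} in $y_0$ against $\widehat\mu$. By reversibility, the expectation becomes
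\[
 e(t)=\int\langle Q,P_t(F\otimes F)\rangle\dd\widehat\mu.
\]
Since $QF=0$, Duhamel's formula and \eqref{eq:LF} give
\[
 e(t)=2\int_0^te^{-2(t-s)}\Bigl(q-\int\langle Q,P_sQ\rangle\dd\widehat\mu\Bigr)ds.
\]
If $\Delta\psi=-\lambda\psi$ on $M$, then $L$ preserves the functions $u(\rho)\psi$, and $L(\rho^{\alpha_\lambda}\psi)=-\alpha_\lambda\rho^{\alpha_\lambda}\psi$. The radial factor is positive, so it is the ground state, and $-L\ge\alpha_\lambda$ on this subspace. Consequently
\[
 q-\int\langle Q,P_sQ\rangle\dd\widehat\mu\ge\sum_{\lambda>0}w_\lambda\bigl(1-e^{-\alpha_\lambda s}\bigr).
\]
Now expand $e^{-2t}(1-e^{-2t})^{-2}=\sum_{j\ge1}je^{-2jt}$ and integrate first in $t$. The coefficient of $w_\lambda$ is
\[
 \sum_{j\ge1}\frac j{j+1}\int_0^\infty e^{-2js}\bigl(1-e^{-\alpha_\lambda s}\bigr)ds=\Phi(\alpha_\lambda).\qedhere
\]
\end{proof}

\section{Volume bounds under Ricci pinching}\label{sec:full}

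In this section $f$ is linearly full and $\Ric\ge R>n/2$. We put $b=n-1-R$, so that $\cA\le bg$ by \eqref{eq:gauss}.

\subsection{The first eigenspace}
The computation in the next lemma is of the Lawson--Simons type \cite{LS}. The threshold $n/2$ is familiar from the instability theory of harmonic maps \cite{Ohnita}.

\begin{lemma}\label{lem:gap}
The first positive eigenvalue of $-\Delta$ is $n$, and its eigenspace consists of the height functions. Every other positive eigenvalue is at least $2R$.
\end{lemma}

\begin{proof}
Let $\Delta u=-\lambda u$, with $\lambda>0$ and $u\ne0$ orthogonal to all $\varphi_a$. Regard $\nabla u$ as a map into $\R^N$. It has mean zero, since $\int\langle\nabla u,a\rangle\dd\mu=n\int u\varphi_a\dd\mu=0$. Moreover,
\[
 |D\nabla u|^2=|\nabla^2u|^2+\cA(\nabla u,\nabla u)+|\nabla u|^2.
\]
The Poincar\'e inequality, Bochner's formula, and \eqref{eq:gauss} give
\[
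 \lambda_1\|\nabla u\|_2^2\le\|D\nabla u\|_2^2=\int_M\bigl((\lambda+n)g-2\Ric\bigr)(\nabla u,\nabla u)\dd\mu\le(\lambda+n-2R)\|\nabla u\|_2^2.
\]
Hence $\lambda\ge\lambda_1+2R-n>\lambda_1$. So every first eigenfunction is a height function, $\lambda_1=n$, and $\lambda\ge2R$.
\end{proof}

\subsection{The low modes of the normal projection}

\begin{lemma}\label{lem:c}
For every $i$, we have $c_i\le2b/(n+1)$.
\end{lemma}

\begin{proof}
By \eqref{eq:height}, $D_X\xi_i=-A_{\xi_i}X-h(X,a_i^T)$. Bochner's formula for $\varphi_i$ reduces to
\[
 \int_M|A_{\xi_i}|^2d\mu=\int_M\cA(a_i^T,a_i^T)\dd\mu.
\]
The map $\xi_i:M\to\R^N$ has mean $c_ia_i$ and variance $c_i(1-c_i)$. Lemma~\ref{lem:gap} and \eqref{eq:moments} therefore give
\[
 nc_i(1-c_i)\le\|D\xi_i\|_2^2=2\int_M\cA(a_i^T,a_i^T)\dd\mu\le\frac{2bn(1-c_i)}{n+1}.
\]
By linear fullness we may divide by $1-c_i$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:exp}}]
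By Lemma~\ref{lem:gap}, $\alpha_\lambda\ge1$ for every positive eigenvalue. Theorem~\ref{thm:spectral}, \eqref{eq:V}, and Lemma~\ref{lem:c} give $\log\Theta\ge\Phi(1)\,q\,(1-2b/(n+1))$, which is the assertion.
\end{proof}

To reach the Clifford volume in codimension two, we also need most of $Q$ to lie above the first eigenspace.

\begin{lemma}\label{lem:wn}
We have $w_n\le4bq/n$.
\end{lemma}

\begin{proof}
Put
\[
 T_{ijk}=\int_M\langle\xi_i,\xi_j\rangle\varphi_k\dd\mu,\qquad
 \beta_{ijk}=\int_M\langle h(a_i^T,a_j^T),\xi_k\rangle\dd\mu.
\]
We have $\langle\xi_i,\xi_j\rangle=\delta_{ij}-(n+1)\varphi_i\varphi_j-\frac12\Delta(\varphi_i\varphi_j)$. Hence
\[
 T_{ijk}=-\Bigl(1+\frac n2\Bigr)\int_M\varphi_i\varphi_j\varphi_k\dd\mu,
\]
and $T$ is totally symmetric. Integration by parts and \eqref{eq:height} give $-nT_{ijk}=\beta_{kij}+\beta_{kji}$. Since $\beta$ is symmetric in its first two indices, the three cyclic versions of this identity imply $\beta=-nT/2$. Thus $\beta$ is totally symmetric. By Lemma~\ref{lem:gap} and \eqref{eq:moments},
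\begin{equation}\label{eq:wn}
 w_n=\sum_{i,j,k}\frac{n+1}{1-c_k}T_{ijk}^2=\frac{4(n+1)}{n^2}\sum_{i,j,k}\frac{\beta_{ijk}^2}{1-c_i}.
\end{equation}

If $c_k=0$, then $\xi_k=0$ and $\beta_{ijk}=0$, so such indices may be omitted. The remaining fields $\xi_k/\sqrt{c_k}$ are orthonormal in $L^2$. Bessel's inequality gives, for each $i$,
\[
 \sum_{j,k}\frac{\beta_{ijk}^2}{c_k}\le\sum_j\|h(a_i^T,a_j^T)\|_2^2\le\int_M\cA(a_i^T,a_i^T)\dd\mu\le\frac{bn(1-c_i)}{n+1}.
\]
Multiply by $c_i/(1-c_i)$ and sum over $i$. For $0<c_k\le c_i<1$ we have
\[
 \frac{c_i/c_k}{1-c_i}+\frac{c_k/c_i}{1-c_k}\ge\frac1{1-c_i}+\frac1{1-c_k}.
\]
Symmetrizing in $i$ and $k$, we conclude that $\sum\beta_{ijk}^2/(1-c_i)\le bnq/(n+1)$. Insert this in \eqref{eq:wn}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Replace the ambient sphere by the smallest great sphere containing $f(M)$. Then $f$ is linearly full and $q\ge1$. If $q=1$, apply Theorem~\ref{thm:SY}.

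Let $q\ge2$, and take $R=\frac9{10}(n-1)$ and $b=\frac1{10}(n-1)$. Lemma~\ref{lem:first} forces $n\ge8$. In particular $R>n/2$ and $1<\alpha_{2R}<2$. By Theorem~\ref{thm:spectral}, Lemma~\ref{lem:gap}, and the concavity of $\Phi$,
\begin{equation}\label{eq:final}
 \log\Theta\ge\Phi(1)V+\bigl(\Phi(2)-\Phi(1)\bigr)(\alpha_{2R}-1)(V-w_n).
\end{equation}
Put $x=1/(n+1)$. Then \eqref{eq:V} and Lemmas~\ref{lem:c} and~\ref{lem:wn} give
\begin{equation}\label{eq:inputs}
 V\ge(0.8+0.4x)q,\qquad V-w_n\ge(0.4+0.8x)q.
\end{equation}
By Proposition~\ref{prop:number}, the right side of \eqref{eq:final} exceeds $0.189\,q$. Hence $\Theta>e^{0.378}>35/24$. By Proposition~\ref{prop:clifford}, $\Vol(M)$ is strictly larger than the right side of \eqref{eq:SY}.
\end{proof}

\section{Quantization of curvature and volume}\label{sec:quant}

Throughout this section we consider a sequence of linearly full immersions with $q\ge1$ and $\Ric\ge(1-\varepsilon)(n-1)$, where $\varepsilon\to0$. The index of the sequence is suppressed. Lemma~\ref{lem:first} gives $1/n\le3\varepsilon/2$, so $n\to\infty$.

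We dilate by $\sqrt n$. Thus $X=\sqrt n\,f$ is the position vector, $\varphi_a=\langle X,a\rangle$, and all tensors and operators now refer to the dilated metric. Let $\cG=(\langle A_\alpha,A_\beta\rangle)$, viewed as an endomorphism of $NM$, and put
\[
 s=\tr\cG=S/n,\qquad \bar s=\int_Ms\dd\mu.
\]
The symbol $\Delta$ also denotes connection Laplacians. For small $\varepsilon$, Lemmas~\ref{lem:gap} and~\ref{lem:c} give
\begin{equation}\label{eq:scaled}
 \cA\le\varepsilon g,\qquad \Ric\ge\tfrac12g,\qquad \lambda_1=1,\qquad C\le2\varepsilon I.
\end{equation}
From \eqref{eq:height} and the Codazzi equation,
\begin{equation}\label{eq:scaled2}
 \Delta\varphi_a=-\varphi_a,\qquad \nabla^2\varphi_a=A_{\xi_a}-\frac{\varphi_a}ng,\qquad \Delta\xi_a=-\cG\xi_a.
\end{equation}
We shall often use $\sum_{\alpha,\beta}|A_\alpha A_\beta|^2=|\cA|^2\le\varepsilon s$. Repeated tangent indices are summed.

\subsection{Concentration of $S$}
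The Codazzi equation and minimality give
\begin{equation}\label{eq:divU}
 \nabla_j\cG=\nabla_iU_{ij},\qquad U^{\alpha\beta}=A_\alpha A_\beta+A_\beta A_\alpha,\qquad |U|^2\le4\varepsilon s.
\end{equation}
The first estimate below is the almost-Schur argument of De Lellis--Topping \cite{DT}.

\begin{lemma}\label{lem:schur}
We have $\|s-\bar s\|_2^2\le4\varepsilon\bar s$ and $q\le3\bar s$.
\end{lemma}

\begin{proof}
The trace of \eqref{eq:divU} is $\nabla s=2\dv\cA$. Solve $\Delta u=s-\bar s$. Since $\Ric\ge0$, we have $\|\nabla^2u\|_2\le\|\Delta u\|_2$. Hence
\[
 \|s-\bar s\|_2^2=2\int_M\langle\cA,\nabla^2u\rangle\dd\mu\le2\sqrt{\varepsilon\bar s}\,\|s-\bar s\|_2.
\]
Next, $|DQ|^2=2s$. So \eqref{eq:V} and the Poincar\'e inequality give $q(1-2\varepsilon)\le V\le2\bar s$.
\end{proof}

\subsection{The spectrum of the normal bundle}
In this subsection and the next, assume that $\bar s$ is bounded. Then $q$ and $\|s\|_2$ are bounded, and $K$ denotes a constant depending only on these bounds.

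Let $\mathcal R_{ij}$ be the curvature of $NM$ or of $\operatorname{Sym}^2NM$. By the Ricci equation it is built from the commutators $[A_\alpha,A_\beta]$, which have operator norm at most $2\varepsilon$. Hence, for a section $\sigma$,
\begin{equation}\label{eq:curv}
 \sum_{i,j}|\mathcal R_{ij}\sigma|^2\le K\varepsilon s|\sigma|^2,\qquad
 \sum_j|\mathcal R_{ij}\nabla_i\sigma|^2\le K\varepsilon^2|\nabla\sigma|^2.
\end{equation}
The Ricci identity reads
\begin{equation}\label{eq:comm}
 \Delta\nabla_j\sigma=\nabla_j\Delta\sigma+\Ric_{ij}\nabla_i\sigma+\mathcal R_{ij}\nabla_i\sigma+\nabla_i(\mathcal R_{ij}\sigma).
\end{equation}

\begin{lemma}\label{lem:quasi}
Let $u=(u_1,\dots,u_N)$ be normal fields, not all zero, such that $(\Delta+\lambda)u_k=\dv B_k+W_k$. Then $-\Delta$ has an eigenvalue $\lambda'$ on $NM$ with
\[
 |\lambda'-\lambda|\,\|u\|_2\le\sqrt{1+\lambda'}\,\bigl(\|B\|_2+\|W\|_2\bigr).
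\]
\end{lemma}

\begin{proof}
Apply $(1-\Delta)^{-1/2}$ to the equation and expand $u$ in eigensections. The operator $(1-\Delta)^{-1/2}\dv$ has norm at most $1$ on $L^2$.
\end{proof}

\begin{proposition}\label{prop:integer}
Every finite limit of eigenvalues of $-\Delta$ on $NM$, along any subsequence, is an integer.
\end{proposition}

\begin{proof}
Let $\Delta\sigma=-\lambda\sigma$ and $\|\sigma\|_2=1$, where $\lambda\to\lambda_\infty\in(0,\infty)$. We show that $\lambda_\infty-1$ is again a limit of eigenvalues. Since eigenvalues are nonnegative, iteration then proves the proposition.

Put $u_k=\nabla_{a_k^T}\sigma$, so that $\|u\|_2^2=\|\nabla\sigma\|_2^2=\lambda$. Write $\varphi_{k,j}$ and $\varphi_{k,ij}$ for the derivatives of $\varphi_k$. We have $\nabla_i\varphi_{k,ij}=\Ric_{ij}\varphi_{k,i}-\varphi_{k,j}$. When this is combined with \eqref{eq:comm}, the Ricci terms cancel and we obtain
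\[
 (\Delta+\lambda-1)u_k=\nabla_i\bigl(2\varphi_{k,ij}\nabla_j\sigma+\varphi_{k,j}\mathcal R_{ij}\sigma\bigr)+\varphi_{k,j}\mathcal R_{ij}\nabla_i\sigma.
\]
Now $\sum_k\varphi_{k,i}\varphi_{k,j}=g_{ij}$, and \eqref{eq:scaled2} gives $\sum_k(\nabla^2\varphi_k)^2=\cA+g/n\le3\varepsilon g$. In the notation of Lemma~\ref{lem:quasi}, \eqref{eq:curv} therefore yields
\[
 \|B\|_2^2+\|W\|_2^2\le K\varepsilon\bigl(\lambda+\|s\|_2\|\sigma\|_4^2\bigr).
\]
Since $\Ric\ge g/2$, the scalar operator $e^{2\Delta}$ is a contraction from $L^2$ to $L^4$, by Bakry--\'Emery hypercontractivity \cite[Chapter~5]{BGL}. Kato's inequality $|e^{t\Delta}\sigma|\le e^{t\Delta}|\sigma|$ then gives $\|\sigma\|_4\le e^{2\lambda}$. Thus $B$ and $W$ tend to zero in $L^2$, and Lemma~\ref{lem:quasi} applies with $\lambda-1$ in place of $\lambda$.
\end{proof}

\subsection{The eigenvalues of $\cG$}

\begin{lemma}\label{lem:parallel}
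The section $\widetilde\cG=(1-\Delta)^{-1}\cG$ satisfies $\|\cG-\widetilde\cG\|_2\to0$ and $\|\nabla\widetilde\cG\|_2\to0$.
\end{lemma}

\begin{proof}
Let $J$ be a smooth section of $\operatorname{Sym}^2NM$ with $|J|\le1$, and put $\sigma=(1-\Delta)^{-1}J$. Kato's inequality gives $|\sigma|\le1$, and the spectral theorem gives $\|\nabla\sigma\|_2\le1$ and $\|\Delta\sigma\|_2\le1$. Pair \eqref{eq:comm} with $\nabla_j\sigma$ and integrate. By \eqref{eq:curv} and $\Ric\ge0$,
\[
 \|\nabla^2\sigma\|_2^2\le\|\Delta\sigma\|_2^2+K\varepsilon\|\nabla\sigma\|_2^2+K\varepsilon\bar s\le K.
\]
By \eqref{eq:divU},
\[
 \int_M\langle\cG-\widetilde\cG,J\rangle\dd\mu=\int_M\langle\nabla\cG,\nabla\sigma\rangle\dd\mu=-\int_M\langle U,\nabla^2\sigma\rangle\dd\mu\le K\sqrt\varepsilon.
\]
Hence $\|\cG-\widetilde\cG\|_1\to0$.

Next, $|\cG|\le s$ and $|\widetilde\cG|\le(1-\Delta)^{-1}s$. So Lemma~\ref{lem:schur} gives $|\cG-\widetilde\cG|\le2\bar s+\eta$ with $\|\eta\|_2\to0$. Together with the convergence in $L^1$, this gives convergence in $L^2$. Finally, $\|\nabla\widetilde\cG\|_2^2=\int\langle\widetilde\cG,\cG-\widetilde\cG\rangle\dd\mu\to0$.
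\end{proof}

\begin{proposition}\label{prop:G}
After passing to a subsequence, $q$ is constant and there are positive integers $g_1,\dots,g_q$ such that the $\alpha$-th eigenvalue of $\cG$ tends to $g_\alpha$ in $L^2$.
\end{proposition}

\begin{proof}
The ordered eigenvalues of $\widetilde\cG$ are Lipschitz functions whose gradients are bounded by $|\nabla\widetilde\cG|$. By Lemma~\ref{lem:parallel} and the Poincar\'e inequality, along a subsequence they tend in $L^2$ to constants $g_1,\dots,g_q\ge0$. The eigenvalues of $\cG$ have the same limits.

Fix one of these values, say $\gamma$. Choose a smooth compactly supported $\psi:\R\to[0,1]$ which equals $1$ at $\gamma$ and vanishes at every $g_\alpha\ne\gamma$. Then $E=\psi(\widetilde\cG)$ satisfies
\[
 \|\nabla E\|_2\to0,\qquad \|E(\cG-\gamma)\|_2\to0,\qquad \liminf\|E\|_2\ge1.
\]
Put $u_k=E\xi_k$, so that $\|u\|_2=\|E\|_2$. By \eqref{eq:scaled2},
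\[
 (\Delta+\gamma)u_k=\nabla_i\bigl((\nabla_iE)\xi_k\bigr)+(\nabla_iE)\nabla_i\xi_k-E(\cG-\gamma)\xi_k.
\]
After summation over $k$, the squared norms of $(\nabla E)\xi_k$ and of the last two terms are at most
\[
 |\nabla E|^2,\qquad \varepsilon|\nabla E|^2,\qquad |E(\cG-\gamma)|^2,
\]
respectively. By Lemma~\ref{lem:quasi} and Proposition~\ref{prop:integer}, $\gamma$ is an integer.

Suppose that $\gamma=0$. Extend $E$ by zero to an endomorphism of $\R^N$. Then $|DE|^2=|\nabla E|^2+2\tr(E\cG E)$, so $\|DE\|_2\to0$. The mean $\bar E$ of $E$ satisfies $0\le\bar E\le C\le2\varepsilon I$ and $\tr\bar E\le q$. The Poincar\'e inequality gives $\|E\|_2^2\le2\varepsilon q+\|DE\|_2^2\to0$, a contradiction.
\end{proof}

\subsection{Counting the sheets of a tube}
We now drop the assumption on $\bar s$. The next result is based on Weyl's tube computation \cite{Weyl}.

\begin{proposition}\label{prop:tube}
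Suppose that $q$ is constant and $\Theta\le\Lambda$. Then the distance from
\[
 \Theta\int_M\det(I+\cG)^{-1/2}\dd\mu
\]
to the set of positive integers tends to zero.
\end{proposition}

\begin{proof}
Define $\Psi:NM\to\Sph^{n+q}(1)$ by $\Psi(x,t)=(X(x)+t)/\sqrt{n+|t|^2}$. It pulls the normalized volume of the sphere back to
\[
 \Theta\,|\det(I-A_t)|\,p_n(t)\dd t\dd\mu(x),\qquad
 p_n(t)=\frac{\omega_n}{\omega_{n+q}}\,n^{-q/2}\Bigl(1+\frac{|t|^2}n\Bigr)^{-N/2}.
\]
The probability density $p_n$ converges to the standard Gaussian density on $\R^q$ pointwise, and hence in $L^1$. Since $\tr A_t=0$, we have $\det(I-A_t)\le1$ wherever $I-A_t\ge0$.

Fix a large $\ell$, and let $\tau$ be the Gaussian measure of $\{|t|\ge\ell\}$. The operator norm of $A_t$ is at most $\sqrt\varepsilon|t|$. So on $\{|t|\le\ell+2\}$ the map $\Psi$ is eventually a local diffeomorphism, and there
\[
 \log\det(I-A_t)=-\bigl(\tfrac12+o(1)\bigr)\langle\cG t,t\rangle.
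\]
It follows that $\det(I-A_t)=e^{-\langle\cG t,t\rangle/2}+o(1)$ uniformly on this set, however large $\cG$ may be.

Choose a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,\ell]$, $\chi=0$ on $[\ell+1,\infty)$, and $|\chi'|\le2$. Define a smooth function on the sphere by
\[
 \mathcal N(z)=\sum_{\Psi(x,t)=z}\chi(|t|).
\]
By the area formula, its mean is
\begin{equation}\label{eq:meanN}
 \overline{\mathcal N}=\Theta\int_M\det(I+\cG)^{-1/2}\dd\mu+O(\Lambda\tau)+o(1).
\end{equation}
On each sheet, $\arctan(|t|/\sqrt n)$ is a distance function. Hence the mean of $|\nabla\mathcal N|$ is at most $4\sqrt n\,\Lambda(\tau+o(1))$. By the isoperimetric inequality, the $L^1$ Poincar\'e constant of $\Sph^{n+q}$ is $O(n^{-1/2})$. Therefore the mean of $|\mathcal N-\overline{\mathcal N}|$ is $O(\Lambda\tau)+o(1)$.

Let $\Omega$ be the image under $\Psi$ of $\{|t|\ge\ell,\ I-A_t\ge0\}$. Its measure is at most $\Lambda\tau+o(1)$. For $z\notin\Omega$, the number $\mathcal N(z)$ is an integer. It is also positive. Indeed, $\varphi_z$ is a nonzero function of mean zero, so its maximum is positive. At a maximum point $x$ we have $z=\Psi(x,t)$ for some $t$, and $I-A_t\ge0$ by \eqref{eq:scaled2}; thus $|t|<\ell$.

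Consequently $\overline{\mathcal N}$ lies within $O(\Lambda\tau)+o(1)$ of a positive integer. Use \eqref{eq:meanN} and let $\ell\to\infty$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:quant}}]
If the theorem fails for some $\Lambda$ and $\delta$, there is a sequence of counterexamples with $\varepsilon\to0$. Passing to a subsequence, we may assume that either all of them satisfy $\Theta\le\Lambda$ or none does.

In the first case, Theorem~\ref{thm:exp} bounds $q$, and we may take $q$ constant. We have $\det(I+\cG)\ge1+s$. Proposition~\ref{prop:tube}, Lemma~\ref{lem:schur}, and Chebyshev's inequality give
\[
 1-o(1)\le\Lambda\int_M(1+s)^{-1/2}d\mu\le\Lambda\Bigl((1+\bar s/2)^{-1/2}+\frac{16\varepsilon}{\bar s}\Bigr).
\]
Hence $\bar s<8\Lambda^2$ eventually. In the second case, $\bar s\le\Lambda$ by hypothesis.

Thus Proposition~\ref{prop:G} applies in both cases. Put $d_\alpha=g_\alpha+1\ge2$. Then $s\to\sum_\alpha(d_\alpha-1)$ in $L^2$, so \eqref{eq:quantS} holds eventually. Also
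\[
 \int_M\det(I+\cG)^{-1/2}d\mu\longrightarrow(d_1\cdots d_q)^{-1/2}.
\]
In the first case, Proposition~\ref{prop:tube} now shows that \eqref{eq:quantV} holds eventually. This contradicts the choice of the sequence.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:chern}}]
We may assume that $f$ is linearly full and that $\delta<1/3$. Theorem~\ref{thm:quant} with $\Lambda=2$ gives $\sum_\alpha(d_\alpha-1)<2$. Hence $q=1$, $d_1=2$, and $S<4n/3$. For small $\varepsilon$, Lemma~\ref{lem:first} gives $n>3$. Simons' theorem \cite{Simons} gives $S\ge n$. Yang and Cheng \cite{YC} proved that a closed minimal hypersurface with constant $S\in[n,4n/3)$ has $S=n$. Such a hypersurface is a Clifford hypersurface, by \cite{CDK,Lawson}.
\end{proof}

\appendix
\section{Explicit constants}\label{sec:constants}

\begin{proposition}\label{prop:number}
Let $n\ge8$ and $R=\frac9{10}(n-1)$. Under \eqref{eq:inputs}, the right side of \eqref{eq:final} is larger than $0.189\,q$.
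\end{proposition}

\begin{proof}
Here $x=1/(n+1)\le1/9$. The equation $\alpha_{2R}(\alpha_{2R}+n-1)=1.8(n-1)$ gives $\alpha_{2R}\le1.8$, and then
\[
 \alpha_{2R}\ge\frac{1.8(n-1)}{n+0.8}=1.8-\frac{3.24}{n+0.8}\ge1.8-3.4x.
\]
Moreover,
\[
 (0.8-3.4x)(0.4+0.8x)=0.32-0.72x-2.72x^2\ge0.32-1.03x.
\]
Since $\Phi(1)>0.1931$ and $\Phi(2)-\Phi(1)>0.1293$, the coefficient of $q$ is at least
\[
 0.1931(0.8+0.4x)+0.1293(0.32-1.03x)>0.1958-0.056x>0.189.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:clifford}
Let $\rho_n=\Vol(\mathcal C_{\lfloor n/2\rfloor,\lceil n/2\rceil})/\omega_n$. Then $\rho_n\le35/24$ for all $n\ge8$.
\end{proposition}

\begin{proof}
We use the formulas recorded in \cite[Section~3.3]{WX}. For even $n$, the recursion $\omega_{k+2}=2\pi\omega_k/(k+1)$ gives $\rho_{n+4}=(1-(n+2)^{-2})\rho_n$. From $\rho_4=3/2$ and $\rho_6=15\pi/32$ we get $\rho_8=35/24$ and $\rho_{10}<1.45$. For odd $n=2k+1$,
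\[
 \rho_{2k+1}=2^{k+1}\Bigl(\frac k{2k+1}\Bigr)^{k/2}\Bigl(\frac{k+1}{2k+1}\Bigr)^{(k+1)/2}.
\]
Its logarithmic derivative in $k$ is $\frac12\log\bigl(4k(k+1)/(2k+1)^2\bigr)<0$, and $\rho_9<1.455<35/24$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGL} D. Bakry, I. Gentil, and M. Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.

\bibitem{CLY} S.-Y. Cheng, P. Li, and S.-T. Yau, \emph{Heat equations on minimal submanifolds and their applications}, Amer. J. Math. \textbf{106} (1984), 1033--1065.

\bibitem{CDK} S.-S. Chern, M. do Carmo, and S. Kobayashi, \emph{Minimal submanifolds of a sphere with second fundamental form of constant length}, in Functional Analysis and Related Fields, Springer, 1970, 59--75.

\bibitem{DT} C. De Lellis and P. M. Topping, \emph{Almost-Schur lemma}, Calc. Var. Partial Differential Equations \textbf{43} (2012), 347--354.

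\bibitem{EK} A. Edelman and E. Kostlan, \emph{How many zeros of a random polynomial are real?}, Bull. Amer. Math. Soc. \textbf{32} (1995), 1--37.

\bibitem{Ejiri} N. Ejiri, \emph{Compact minimal submanifolds of a sphere with positive Ricci curvature}, J. Math. Soc. Japan \textbf{31} (1979), 251--256.

\bibitem{GL} J. Q. Ge and F. G. Li, \emph{Volume gap for minimal submanifolds in spheres, II}, arXiv:2608.21144.

\bibitem{Huisken} G. Huisken, \emph{Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom. \textbf{31} (1990), 285--299.

\bibitem{IW} T. Ilmanen and B. White, \emph{Sharp lower bounds on density for area-minimizing cones}, Camb. J. Math. \textbf{3} (2015), 1--18.

\bibitem{Lawson} H. B. Lawson, \emph{Local rigidity theorems for minimal hypersurfaces}, Ann. of Math. \textbf{89} (1969), 187--197.

\bibitem{LS} H. B. Lawson and J. Simons, \emph{On stable currents and their application to global problems in real and complex geometry}, Ann. of Math. \textbf{98} (1973), 427--450.

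\bibitem{LiLi} A.-M. Li and J.-M. Li, \emph{An intrinsic rigidity theorem for minimal submanifolds in a sphere}, Arch. Math. \textbf{58} (1992), 582--594.

\bibitem{MN} F. C. Marques and A. Neves, \emph{Min-max theory and the Willmore conjecture}, Ann. of Math. \textbf{179} (2014), 683--782.

\bibitem{Ohnita} Y. Ohnita, \emph{Stability of harmonic maps and standard minimal immersions}, T\^ohoku Math. J. \textbf{38} (1986), 259--267.

\bibitem{OAI} OpenAI, \emph{The Solomon--Yau least-volume theorem}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{PT} C.-K. Peng and C.-L. Terng, \emph{Minimal hypersurfaces of spheres with constant scalar curvature}, in Seminar on Minimal Submanifolds, Ann. of Math. Stud. 103, Princeton Univ. Press, 1983, 177--198.

\bibitem{Simons} J. Simons, \emph{Minimal varieties in Riemannian manifolds}, Ann. of Math. \textbf{88} (1968), 62--105.

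\bibitem{WX} P. Wang and Z. X. Xie, \emph{Area gaps for minimal surfaces in spheres}, arXiv:2610.28317.

\bibitem{Weyl} H. Weyl, \emph{On the volume of tubes}, Amer. J. Math. \textbf{61} (1939), 461--472.

\bibitem{YC} H. C. Yang and Q.-M. Cheng, \emph{Chern's conjecture on minimal hypersurfaces}, Math. Z. \textbf{227} (1998), 377--390.

\bibitem{Yau} S.-T. Yau, \emph{Open problems in geometry}, in Chern---A Great Geometer of the Twentieth Century, International Press, 1992, 275--319.

\end{thebibliography}

\end{document}
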